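\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\so}{{\scriptscriptstyle\rm I}}
\newcommand{\st}{{\scriptscriptstyle\rm II}}
\newcommand{\sth}{{\scriptscriptstyle\rm III}}
\newcommand{\Tg}{\widetilde{T}}
\newcommand{\Ag}{\widetilde{A}}
\newcommand{\Bg}{\widetilde{B}}
\newcommand{\Cg}{\widetilde{C}}
\newcommand{\Dg}{\widetilde{D}}
\newcommand{\bu}{\bar u}
\newcommand{\bw}{\bar w}
\newcommand{\vac}{|0\rangle}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf A note on the twist invariance\\[4pt] of on-shell Bethe vectors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{6mm}

\begin{abstract}
We give a short proof that a similarity twist of a $\mathfrak{gl}_2$-invariant monodromy matrix changes
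the on-shell Bethe vectors only by an explicit constant factor. Up to this factor, a twisted Bethe vector is a polynomial
in one parameter, and the Bethe equations make its derivative vanish. The same method gives the known formulas for
twisted off-shell Bethe vectors.
\end{abstract}

\section{Introduction}

Gromov, Levkovich-Maslyuk, and Sizov \cite{GLS17} showed that the creation operator of the Algebraic Bethe Ansatz (ABA)
can be chosen with considerable freedom. In the $\mathfrak{gl}_2$ case, one compares a monodromy matrix with its conjugate
by a constant matrix $\kappa$:
\begin{equation}\label{twist}
T(z)=\begin{pmatrix} A(z)& B(z)\\ C(z)& D(z)\end{pmatrix},\qquad
\Tg(z)=\kappa T(z)\kappa^{-1}=\begin{pmatrix} \Ag(z)& \Bg(z)\\ \Cg(z)& \Dg(z)\end{pmatrix}.
\end{equation}
A scalar factor in $\kappa$ drops out, so we normalize $\det\kappa=1$. Let $\kappa_{11}\neq0$. The operator $\Bg$ in general
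mixes all four entries of $T$. Yet, whenever $u_1,\dots,u_n$ solve the Bethe equations,
\begin{equation}\label{main}
\Bg(u_1)\cdots\Bg(u_n)\vac=\kappa_{11}^{2n}\,B(u_1)\cdots B(u_n)\vac,
\end{equation}
where $\vac$ is the vacuum vector.

For spin chains, it was proved in \cite{GLS17} by separation of variables that $\Bg$ generates the eigenstates.\footnote{The
authors of \cite{GLS17} report that an earlier proof of essentially their statement is due to Sklyanin \cite{Skl89}. We have not
been able to consult that paper and make no comparison with it.} Belliard and Slavnov \cite{BS18} treated an arbitrary model
with a vacuum vector, and gave two arguments. The first one computes the action of the transfer matrix on twisted off-shell
vectors with the help of partial fraction decompositions. It shows that the two sides of \eqref{main} solve the same eigenvalue
problem. This implies proportionality if the eigenspace is one-dimensional, and it does not give the constant. Their second
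argument proves \eqref{main} in full. It expands the left hand side as a sum over partitions of the Bethe parameters into three
subsets, by a long induction involving the action of $C(z)$. A summation identity for rational functions then shows that all the terms
but one cancel on-shell.

The purpose of this note is to prove \eqref{main} in the same generality without expanding anything. We join $T$ to a twisted
matrix by a one-parameter family, along which the derivative of $B$ is $D-A$. The derivative of a Bethe vector is then found
from the textbook actions of $A$ and $D$, and its coefficients are exactly the Bethe equations. We need no action of $C(z)$ on
Bethe vectors, no sums over partitions, no summation identities, and no assumption on the spectrum.

Two earlier ideas enter the proof. It was observed in \cite[section 3.2]{GLS17} that an upper triangular twist preserves the
vacuum, so that the usual ABA applies to it. We add the remark that, as far as $\Bg$ is concerned, this case is already the general one.
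Our formula for the derivative is modeled on the proof by Faddeev and Takhtajan that on-shell Bethe vectors of the periodic XXX chain
are highest weight vectors \cite{FT81,Fad96}. Differentiation takes the place of the spin raising operator, which a general model does not have.

Section~\ref{S-ABA} fixes the notation and states the standard formulas that we use. The whole proof of \eqref{main} is in
section~\ref{S-proof}, together with the off-shell action formulas of \cite{BS18}. Section~\ref{S-off} is a supplement: there we recover
the expansion of \cite{BS18} from Taylor's formula. For completeness, the standard formulas are derived in appendix~\ref{A-act}.

\section{Algebraic Bethe Ansatz}\label{S-ABA}

Fix a constant $c$ and put
\begin{equation}\label{gf}
g(u,v)=\frac{c}{u-v},\qquad f(u,v)=1+g(u,v),\qquad R(u,v)=\mathbf{I}+g(u,v)\mathbf{P},
\end{equation}
where $\mathbf{I}$ and $\mathbf{P}$ are the identity and the permutation in $\mathbb{C}^2\otimes\mathbb{C}^2$.
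We make two assumptions on the matrix $T(z)$, whose entries act in a complex vector space $\mathcal{H}$. The first is the $RTT$-relation
\begin{equation}\label{RTT}
R(u,v)\bigl(T(u)\otimes I\bigr)\bigl(I\otimes T(v)\bigr)=\bigl(I\otimes T(v)\bigr)\bigl(T(u)\otimes I\bigr)R(u,v).
\end{equation}
The second is that, for some vector $\vac\in\mathcal{H}$ and some scalar functions $a$ and $d$,
\begin{equation}\label{vac}
A(z)\vac=a(z)\vac,\qquad D(z)\vac=d(z)\vac,\qquad C(z)\vac=0.
\end{equation}
Since $\mathbf{P}$ commutes with $K\otimes K$ for every $2\times2$ matrix $K$, relation \eqref{RTT} survives multiplication of $T(z)$ by
constant matrices on either side.

We follow the notation of \cite{BS18}. Thus $\bu=\{u_1,\dots,u_n\}$ and $\bu_k=\bu\setminus\{u_k\}$, and a set in place of an argument means
the product over this set. For instance, $f(z,\bu)=\prod_j f(z,u_j)$ and $B(\bu)=\prod_j B(u_j)$, where the operators $B(u_j)$ commute
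by \eqref{RTT}. Empty products equal $1$. As usual, $z,u_1,\dots,u_n$ are pairwise distinct, so that all the coefficients below are defined.
In terms of
\begin{equation}\label{aldel}
\alpha_k(\bu)=a(u_k)f(\bu_k,u_k),\qquad \delta_k(\bu)=d(u_k)f(u_k,\bu_k),
\end{equation}
the Bethe equations read
\begin{equation}\label{BE}
\alpha_k(\bu)=\delta_k(\bu),\qquad k=1,\dots,n.
\end{equation}
The Bethe vector $B(\bu)\vac$ is {\it on-shell} if \eqref{BE} holds, and {\it off-shell} if $\bu$ is unrestricted.

Our only tool is the following classical consequence of \eqref{RTT} and \eqref{vac} (see \cite{FST79,KBI93,Fad96} or appendix~\ref{A-act}):
\begin{equation}\label{act}
\begin{aligned}
A(z)B(\bu)\vac&=a(z)f(\bu,z)B(\bu)\vac+\sum_{k=1}^n g(z,u_k)\alpha_k(\bu)B(z)B(\bu_k)\vac,\\
D(z)B(\bu)\vac&=d(z)f(z,\bu)B(\bu)\vac+\sum_{k=1}^n g(u_k,z)\delta_k(\bu)B(z)B(\bu_k)\vac.
\end{aligned}
\end{equation}
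The sum of these two lines is the action of the transfer matrix $\mathcal{T}(z)=A(z)+D(z)$:
\begin{equation}\label{actT}
\mathcal{T}(z)B(\bu)\vac=\Lambda_0B(\bu)\vac+\sum_{k=1}^n\Lambda_kB(z)B(\bu_k)\vac,
\end{equation}
with
\begin{equation}\label{Lam}
\Lambda_0=a(z)f(\bu,z)+d(z)f(z,\bu),\qquad \Lambda_k=g(z,u_k)\bigl(\alpha_k(\bu)-\delta_k(\bu)\bigr).
\end{equation}

\section{Proof by differentiation}\label{S-proof}

For $t\in\mathbb{C}$, let $A_t$, $B_t$, $C_t$, $D_t$ be the entries of the matrix
\begin{equation}\label{Tt}
T_t=\begin{pmatrix}1&t\\0&1\end{pmatrix}T\begin{pmatrix}1&-t\\0&1\end{pmatrix}
=\begin{pmatrix}A+tC&\; B+t(D-A)-t^2C\\ C& D-tC\end{pmatrix},
\end{equation}
where the argument $z$ is omitted. This matrix satisfies \eqref{RTT} and has trace $\mathcal{T}(z)$. Since $C(z)\vac=0$, it also satisfies
\eqref{vac} with the same $a$ and $d$. Hence \eqref{act} and \eqref{actT} hold for the entries of $T_t$, with unchanged coefficients.
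We also read off from \eqref{Tt} that
\begin{equation}\label{dB}
\partial_tB_t(z)=D_t(z)-A_t(z).
\end{equation}
Here and below we differentiate only polynomials, so no topology on $\mathcal{H}$ is involved.

\begin{prop}\label{P-der}
For any set $\bu$,
\begin{equation}\label{der}
\partial_t\,B_t(\bu)\vac=\sum_{k=1}^n\bigl(\delta_k(\bu)-\alpha_k(\bu)\bigr)B_t(\bu_k)\vac.
\end{equation}
\end{prop}

\begin{proof}
For $n=0$ both sides vanish. Assume \eqref{der} for $\bu$, and let $\bw=\{u_1,\dots,u_n,z\}$. We apply the Leibniz rule and \eqref{dB}, and then
use \eqref{act} in the first term and \eqref{der} in the second:
\begin{align*}
\partial_t\,B_t(\bw)\vac&=\bigl(D_t(z)-A_t(z)\bigr)B_t(\bu)\vac+B_t(z)\,\partial_t\,B_t(\bu)\vac\\
&=\bigl(d(z)f(z,\bu)-a(z)f(\bu,z)\bigr)B_t(\bu)\vac\\
&\quad+\sum_{k=1}^n\Bigl(\bigl(g(u_k,z)+1\bigr)\delta_k(\bu)-\bigl(g(z,u_k)+1\bigr)\alpha_k(\bu)\Bigr)B_t(\bw_k)\vac.
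\end{align*}
Since $g+1=f$, the $k$th coefficient in the sum is $\delta_k(\bw)-\alpha_k(\bw)$. The term preceding the sum is the term $k=n+1$
of \eqref{der} for $\bw$.
\end{proof}

\begin{thm}\label{T-main}
Let $T(z)$ satisfy \eqref{RTT} and \eqref{vac}, and let $\det\kappa=1$, $\kappa_{11}\ne0$. Then, for any set $\bu$,
\begin{equation}\label{actTg}
\mathcal{T}(z)\Bg(\bu)\vac=\Lambda_0\Bg(\bu)\vac+\sum_{k=1}^n\Lambda_k\Bg(z)\Bg(\bu_k)\vac,
\end{equation}
with the coefficients \eqref{Lam}. If $\bu$ solves the Bethe equations \eqref{BE}, then
\begin{equation}\label{onshell}
\Bg(\bu)\vac=\kappa_{11}^{2n}\,B(\bu)\vac.
\end{equation}
\end{thm}

\begin{proof}
Put $\tau=\kappa_{12}/\kappa_{11}$. The first row of $\kappa$ is $\kappa_{11}(1,\tau)$, and the second column of $\kappa^{-1}$ is
$\kappa_{11}\binom{-\tau}{1}$. Therefore
\begin{equation}\label{red}
\Bg(z)=\kappa_{11}^2B_\tau(z),
\end{equation}
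and \eqref{actTg} is formula \eqref{actT} for $T_\tau$, multiplied by $\kappa_{11}^{2n}$. Under \eqref{BE}, the right hand side of \eqref{der}
vanishes for all $t$. Thus the polynomial $B_t(\bu)\vac$ is constant. Comparing its values at $t=\tau$ and $t=0$ gives \eqref{onshell}.
\end{proof}

This completes the proof of \eqref{main}. We add two comments.

First, the separate actions of $\Ag$ and $\Dg$ also follow. The first column of $\kappa^{-1}$ equals
$\kappa_{11}^{-1}\binom{1}{0}-\kappa_{21}\binom{-\tau}{1}$, and the matrices $\Tg$ and $T_\tau$ have equal traces. Hence
\begin{equation}\label{AD}
\Ag(z)=A_\tau(z)-\frac{\kappa_{21}}{\kappa_{11}}\Bg(z),\qquad \Dg(z)=D_\tau(z)+\frac{\kappa_{21}}{\kappa_{11}}\Bg(z).
\end{equation}
By \eqref{red}, the operators $A_\tau(z)$ and $D_\tau(z)$ act on $\Bg(\bu)\vac$ by formulas \eqref{act} with $\Bg$ in place of $B$. The actions of $\Ag(z)$ and
$\Dg(z)$ differ from these by the single term $\mp(\kappa_{21}/\kappa_{11})\Bg(z)\Bg(\bu)\vac$. This is proposition~2 of \cite{BS18}.

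Second, let us make the link with \cite{FT81} precise. In the periodic XXX chain one has $B_t(z)=e^{-tS^+}B(z)e^{tS^+}$, where $S^+$ is the
total spin raising operator. There, \eqref{der} at $t=0$ is the known formula for $-S^+B(\bu)\vac$. In general $B_t$ is not conjugate to $B$. For example,
in a chain with a generic diagonal boundary twist, $B$ is nilpotent, while $B_t$ with $t\ne0$ is not \cite{GLS17}. The proof of proposition~\ref{P-der} does not
distinguish between these situations.

\section{Off-shell expansion}\label{S-off}

The expansion of $\Bg(\bu)\vac$ in ordinary Bethe vectors was not needed above. It is of independent interest, however, and it can be obtained
by the same method. We let the two triangular factors in \eqref{Tt} vary independently:
\begin{equation}\label{Tst}
T_{s,t}=\begin{pmatrix}1&s\\0&1\end{pmatrix}T\begin{pmatrix}1&-t\\0&1\end{pmatrix}
=\begin{pmatrix}A+sC&\; B+sD-tA-stC\\ C& D-tC\end{pmatrix}.
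\end{equation}
Denote the upper right entry by $B_{s,t}$, and put $\Psi(\bu)=B_{s,t}(\bu)\vac$.

\begin{prop}\label{P-exp}
For any set $\bu$,
\begin{equation}\label{exp}
\Psi(\bu)=\sum s^{\#\bu_{\so}}(-t)^{\#\bu_{\st}}\,d(\bu_{\so})a(\bu_{\st})
f(\bu_{\so},\bu_{\st})f(\bu_{\so},\bu_{\sth})f(\bu_{\sth},\bu_{\st})\,B(\bu_{\sth})\vac,
\end{equation}
where $(\bu_{\so},\bu_{\st},\bu_{\sth})$ runs through the partitions of $\bu$ into three disjoint, possibly empty, subsets.
\end{prop}

\begin{proof}
The matrix $T_{s,t}$ again satisfies \eqref{RTT} and \eqref{vac} with the same $a$ and $d$. Its upper and lower diagonal entries are $-\partial_tB_{s,t}$ and
$\partial_sB_{s,t}$. The induction in proposition~\ref{P-der}, carried out with one line of \eqref{act} at a time, therefore gives
\begin{equation}\label{der2}
\partial_s\Psi(\bu)=\sum_{k=1}^n\delta_k(\bu)\Psi(\bu_k),\qquad -\partial_t\Psi(\bu)=\sum_{k=1}^n\alpha_k(\bu)\Psi(\bu_k).
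\end{equation}
Each derivative removes one Bethe parameter. After $p$ steps, we collect the terms in which the same subset $\bar x=\{x_1,\dots,x_p\}$
has been removed, and write $\bar y=\bu\setminus\bar x$:
\begin{equation}\label{derp}
\begin{aligned}
\partial_s^p\Psi(\bu)&=\sum_{\bar x\subset\bu,\ \#\bar x=p}N(\bar x)\,d(\bar x)f(\bar x,\bar y)\Psi(\bar y),\\
(-\partial_t)^p\Psi(\bu)&=\sum_{\bar x\subset\bu,\ \#\bar x=p}N(\bar x)\,a(\bar x)f(\bar y,\bar x)\Psi(\bar y).
\end{aligned}
\end{equation}
Here $N(\bar x)=\sum_{\sigma\in S_p}\prod_{i<j}f(x_{\sigma(i)},x_{\sigma(j)})$ is the sum over the orders of removal, which are read backwards in the second line.
This factor does not depend on the model. Take the trivial model $\mathcal{H}=\mathbb{C}$, $T(z)=I$, in which $a=d=1$ and $\Psi(\bar x)=(s-t)^p\vac$.
The first line of \eqref{derp} with $\bu=\bar x$ then gives the classical identity $N(\bar x)=p!$.

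Returning to the given model, we write Taylor's formula
\[
\Psi(\bu)=\sum_{p,q\ge0}\frac{s^p(-t)^q}{p!\,q!}\Bigl[(-\partial_t)^q\partial_s^p\Psi(\bu)\Bigr]_{s=t=0}.
\]
Apply the first line of \eqref{derp} with $\bar x=\bu_{\so}$, and then the second line to $\Psi(\bu\setminus\bu_{\so})$ with $\bar x=\bu_{\st}$.
The factorials cancel, and \eqref{exp} results.
\end{proof}

Setting $s=t=\kappa_{12}/\kappa_{11}$ in \eqref{exp} and multiplying by $\kappa_{11}^{2n}$, we obtain proposition~3 of \cite{BS18}.

\section*{Conclusion}

The twist invariance of on-shell Bethe vectors rests on two facts. Up to a scalar, the twisted creation operator comes from a triangular twist,
which preserves the vacuum. Along the family of triangular twists, the derivative of a Bethe vector has the coefficients $\delta_k-\alpha_k$,
which vanish on-shell. Both facts follow from \eqref{RTT} and \eqref{vac} alone, so the proof covers every model considered in \cite{BS18}.

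For $s\ne t$, the operator $B_{s,t}$ is, up to normalization, the creation operator of the modified algebraic Bethe ansatz \cite{BSV18}.
Equations \eqref{der2} and \eqref{exp} thus also describe how the modified Bethe vectors depend on the twist parameters.

\appendix
\section{Proof of the standard formulas \eqref{act}}\label{A-act}

The material of this appendix is classical, and \cite{BS18} takes it as known. In components, \eqref{RTT} reads
\[
[T_{ij}(u),T_{kl}(v)]=g(u,v)\bigl(T_{kj}(v)T_{il}(u)-T_{kj}(u)T_{il}(v)\bigr).
\]
For $(ij,kl)=(12,12)$ it gives $f(u,v)[B(u),B(v)]=0$. Exchanging $u$ and $v$ and using $f(u,v)+f(v,u)=2$, we see that the $B$ operators commute.
The choices $(12,11)$ and $(22,12)$ give
\begin{equation}\label{exch}
\begin{aligned}
A(z)B(v)&=f(v,z)B(v)A(z)+g(z,v)B(z)A(v),\\
D(z)B(v)&=f(z,v)B(v)D(z)+g(v,z)B(z)D(v).
\end{aligned}
\end{equation}

For $n=0$, formulas \eqref{act} are contained in \eqref{vac}. Assume the first of them for a set $\bu$. Apply the first line of \eqref{exch} to $B(\bu)\vac$, and use
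the assumption for both $A(z)$ and $A(v)$:
\begin{align*}
A(z)B(v)B(\bu)\vac&=a(z)f(v,z)f(\bu,z)B(v)B(\bu)\vac+g(z,v)a(v)f(\bu,v)B(z)B(\bu)\vac\\
&\quad+\sum_{k=1}^n\bigl[f(v,z)g(z,u_k)+g(z,v)g(v,u_k)\bigr]\alpha_k(\bu)B(z)B(v)B(\bu_k)\vac.
\end{align*}
The square bracket equals
\[
g(z,u_k)+g(v,z)\bigl(g(z,u_k)-g(v,u_k)\bigr)=g(z,u_k)f(v,u_k).
\]
We have thus obtained the first formula \eqref{act} for the set $\bu\cup\{v\}$. The second one follows from the same calculation with $A$, $a$, $c$
replaced by $D$, $d$, $-c$, because this replacement turns the first lines of \eqref{exch} and \eqref{act} into the second ones.

\end{document}
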